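\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title{The Intersection of Veronese Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper proves the following sharp substitute for B\'ezout's theorem.

\begin{theorem}\label{main}
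Let $X$ be a smooth projective variety of dimension $n\ge2$, let $A$ be a very ample divisor on $X$, and let $m\ge1$. There is an integer $d_0=d_0(X,A,m)$ with the following property. Suppose that $d,e\ge d_0$, that $X\subset\PP^N$ is embedded by $|dA|$, and that $Y\subset\PP^N$ is the $e$-uple embedding of a subscheme $Y_0\subset\PP^m$ cut out by forms of degree at most $e$. If $X\cap Y$ is finite, then
$$
\operatorname{length}(X\cap Y)\le \deg X+n(n+1),
$$
and $X\cap Y$ has at most $\deg X+2n$ distinct points.

For every $(X,A)$ and all large $d$, each bound is attained with $Y$ a projective translate of $X$.
\end{theorem}

Here $\deg X=d^nA^n$. Neither $X$ nor $Y$ has to span $\PP^N$, their relative position is arbitrary, and no relation between $d$ and $e$ is assumed. The degree and the dimension of $Y$ do not enter the bounds. Taking $X=Y_0=\PP^n$ gives

\begin{corollary}\label{ver}
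For $n\ge2$ and $d\ge d_0(n)$, the maximal length of a finite intersection of two $d$-uple Veronese varieties of dimension $n$ is exactly $d^n+n(n+1)$.
\end{corollary}

The starting point is the theorem of Eisenbud, Hulek and Popescu \cite{EHP} that a finite intersection of two Veronese surfaces in $\PP^5$ has length at most $10$. Pairs meeting in $10$ points were studied by Kummer, Reye and Coble; see \cite{EHP} for the history. The formula of Corollary \ref{ver} takes the value $10$ at $n=d=2$. At $n=1$ it gives the classical bound $d+2$ for two rational normal curves. Our $d_0$ is not explicit, so we do not reprove the theorem of \cite{EHP}. Some hypothesis on $d$ is necessary, since the formula is false for $d=2$ and $n\ge5$ (Remark \ref{quadratic}).

The general problem comes from the work of Eisenbud, Green, Hulek and Popescu \cite{EGHP}. They restrict linear syzygies in order to bound finite intersections with linear spaces, rational normal curves, scrolls and Veronese surfaces. For two curves there are bounds of Diaz \cite{Di} and Giuffrida \cite{Gi}, of Hartshorne and Mir\'o-Roig \cite{HM}, and of Chiantini et al.\ \cite{Ch}. Linear syzygies alone cannot give Theorem \ref{main}, even asymptotically. The best bound they allow for a Veronese variety is $(n+1)d^n$ (Proposition \ref{syz}), which for $n=d=2$ is the preliminary bound $12$ of \cite{EHP,EGHP}. The passage from $12$ to $10$ in \cite{EHP} uses intersection theory on quadrics in $\PP^5$, where surfaces have the middle dimension, and is special to that case.

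We show instead that a large intersection forces a map from $X$ to $Y$.

\begin{theorem}\label{rigid}
Fix $X$, $A$ and $Y_0\subset\PP^m$. There is an $\varepsilon>0$ such that the following holds for all large $d,e$, whenever $X,Y\subset\PP^N$ are as in Theorem \ref{main} and $W=X\cap Y$ is finite.
\begin{enumerate}
\item[\rm(i)] If $\operatorname{length}W\ge(1-\varepsilon)\deg X$, then $X$ is birational to a subvariety of $Y$.
\item[\rm(ii)] If $\operatorname{length}W\ge\deg X$, then $W$ contains the section $Z$ of $X$ by a linear space of codimension $n$. Moreover there is a morphism $\varphi:X\to Y$, birational onto its image, which is the identity on $Z$ and pulls back the hyperplane bundle to the hyperplane bundle.
\end{enumerate}
\end{theorem}

Section \ref{reduction} reduces to $Y_0=\PP^m$ and proves a B\'ezout inequality for equations that cut out $W$ only outside a hypersurface of small degree. Its ingredients are the Brian\c con--Skoda theorem \cite{LS} and Roberts' method of annihilating the homology of a free complex \cite{Ro}.

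The quadrics through $Y$ give equations for $W$ in $|2dA|$. In Section \ref{small} we use the determinantal form of these quadrics to replace $2d$ by $(1+o(1))d$. This already yields the bound $(1+o(1))\deg X$. If that bound is nearly attained, then $W$ has few equations, so most identities that hold on $W$ hold on all of $X$. Section \ref{maps} constructs $\varphi$ in this way. Section \ref{excess} finds the linear section $Z$ and bounds the remaining part of $W$. Section \ref{further} contains the extremal examples and some results for small degrees.

The ground field $k$ is algebraically closed, of any characteristic unless stated otherwise.

\section{A reduction step}\label{reduction}

Let $R=\bigoplus R_t$ with $R_t=H^0(X,tA)$, and let $S=k[y_0,\dots,y_m]$. The letter $C$ denotes positive constants depending only on $(X,A,m)$, which may change from line to line. We always assume that $d$ and $e$ are large. We write $\ell(Z)$ for the length of a finite scheme, and we put
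$$
\delta=d^nA^n,\qquad t_0=(2n+1)d,\qquad q_Z(t)=h^0(X,\cI_Z(tA)).
$$
The degree of a divisor $\Theta$ on $X$ is $\deg\Theta=\Theta\cdot A^{n-1}$.

We may assume that $Y_0=\PP^m$. Indeed, replace the space of linear forms on $\PP^N$ by the space of pairs $(v,G)$, where $v$ is a linear form and $G\in S_e$ agrees with $v$ on $Y$. This makes $\PP^N$ a linear subspace of a larger projective space. The larger space contains an $e$-uple embedding of $\PP^m$ which meets $\PP^N$ exactly in $Y$, so $W=X\cap Y$ is unchanged.

The space $V$ of linear forms now comes with two surjections
$$
\alpha:V\to R_d,\qquad \beta:V\to S_e,
$$
which agree on the finite scheme $W$. The variety $Y$ is cut out by $\ker\beta$ and the minors
\begin{equation}\label{minors}
(y_iG)(y_jG')-(y_jG)(y_iG'),\qquad G,G'\in S_{e-1}.
\end{equation}
In particular $\cI_W(2dA)$ is globally generated.

Choose the coordinates so that no $y_i$ vanishes at a point of $W$, and set $y_0=1$ on $W$. This also trivializes $\cO_W(dA)$. We identify $\cO_W$ with its algebra of sections. Let $P=k[y_1,\dots,y_m]$, let $P_j$ be the space of polynomials of degree at most $j$, and let $Q_j$ be the image of $P_j$ in $\cO_W$. Then
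$$
Q_e=\text{the image of $R_d$ in $\cO_W$}.
$$

We need three elementary lemmas. Part (i) of the first is a weak form of Macaulay's growth theorem.

\begin{lemma}\label{mac}
For an ideal $\fa\subset P$ put $H_\fa(j)=\dim P_j/(\fa\cap P_j)$.
\begin{enumerate}
\item[\rm(i)] $H_\fa(j)/j^m$ is nonincreasing for $j\ge1$.
\item[\rm(ii)] $H_{\fa^2}(j)\le2^mH_\fa(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a monomial order refining the degree. Homogenizing the standard monomials of $\fa$ gives a set of monomials in $S$, closed under division, with $H_\fa(j)$ members of degree $j$. Count the pairs of members $(y^\nu,y^\nu/y_i)$ with $|\nu|=j+1$, giving such a pair the weight $\nu_i$. This shows that $(j+1)H_\fa(j+1)\le(j+m+1)H_\fa(j)$, whence (i). If $y^\nu$ is standard for $\fa^2$, then $y^{\lfloor\nu/2\rfloor}$ is standard for $\fa$, whence (ii).
\end{proof}

\begin{lemma}\label{div}
Let $\Theta$ be an effective divisor of degree $\tau$ on $X$.
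\begin{enumerate}
\item[\rm(i)] $H^0(\tau A-\Theta)\ne0$.
\item[\rm(ii)] $H^0(dA-\Theta)$ has codimension at least $C^{-1}\min(\tau,d)d^{n-1}$ in $R_d$.
\item[\rm(iii)] $\ell(W\cap\Theta)\le\tau(2d)^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p:X\to\PP^n$ be a finite map given by sections of $A$. Then $p_*\Theta$ has degree $\tau$ and $p^*p_*\Theta\ge\Theta$, which gives (i). If a form $f$ on $\PP^n$ vanishes on $\Theta$, then $A^n\operatorname{div}f\ge p_*\Theta$. So $f$ is divisible by a fixed form of degree at least $\tau/A^n$, which gives (ii). For (iii), cut $\Theta$ by $n-1$ general sections of $\cI_W(2dA)$.
\end{proof}

\begin{lemma}\label{growth}
The map $R_{t_0}\to H^0(\cO_W(t_0A))$ is surjective. For $1\le j\le e$ the following hold.
\begin{enumerate}
\item[\rm(i)] The preimage of $Q_{e-j}$ in $R_d$ has codimension at most $(mj/e)\dim R_d$.
\item[\rm(ii)] A subspace of codimension $r$ in $P_j$ generates an ideal of colength at most $C(e/j)^mr$ in $\cO_W$.
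\end{enumerate}
\end{lemma}

\begin{proof}
The scheme $W$ lies in a finite intersection of $n$ members of $|2dA|$. The Koszul complex of this intersection and Serre vanishing give the surjectivity. Since $R_{t_0}=R_d^{2n+1}$, we obtain $Q_{(2n+1)e}=\cO_W$. Both (i) and (ii) now follow from Lemma \ref{mac}(i).
\end{proof}

The next statement allows us to disregard a hypersurface of small degree, even when that hypersurface contains the support of $W$.

\begin{proposition}\label{bezout}
Let $Z\subset W$ be a subscheme and let $D'\le D\le2d$. Let $J\subset H^0(\cI_Z(DA))$ be a subspace, and suppose that $0\ne h\in R_\eta$ lies, outside $W$, in the ideal sheaf generated by $J$. If $q_Z(D')>0$, then for every integer $t\le t_0$
$$
\ell(Z)+q_Z(t)\le D'D^{n-1}A^n+n\dim R_{t-D'}+C(1+\eta d^{n-1}).
$$
\end{proposition}

\begin{proof}
Choose $0\ne f_1\in H^0(\cI_Z(D'A))$. Let $x\in R_1$ be general. Its divisor $X'$ is smooth and irreducible, misses $W$, and is not contained in $\{f_1h=0\}$.

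Blow up the ideal $\cJ$ generated by $J$ on $X'$. The preimage of $\{f_1=0\}$ has dimension at most $n-2$. Hence general $f_2,\dots,f_n\in J$ generate the inverse image of $\cJ$ along this preimage. It follows that $\cJ$ is integral over $(f_2,\dots,f_n)$ near $\{f_1=0\}$. The Brian\c con--Skoda theorem \cite{LS} says that if an ideal $\fb$ of a regular ring has $j$ generators, then the integral closure of $\fb^j$ lies in $\fb$. Therefore $h^n\in(f_1,\dots,f_n)$ locally at every point of $X'$.

Let $K$ be the Koszul complex of $f_1,\dots,f_n$ over the graded domain $R'=R/xR$. Let $M_p$ be its homology modules, and let $\fm$ be the irrelevant ideal. We have shown that $h^nM_p\subset H^0_\fm(M_p)$. So $h^n$ kills $H^i_\fm(M_p)$ for all $i>0$.

Since $X$ is smooth, $H^i_\fm(R)$ has finite length for $i\le n$. Thus $H^i_\fm(R')$ has length at most $C$ for $i<n$. Let $p\ge1$. The hypercohomology module $\mathbb H^{-p}_\fm(K)$ is filtered by subquotients of $H^i_\fm(K_{p+i})$ with $i\le n-p$, so it has length at most $C$. Now consider the other spectral sequence
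$$
E_2^{i,-p}=H^i_\fm(M_p)\Longrightarrow\mathbb H^{i-p}_\fm(K).
$$
No differential arrives at $E^{0,-p}$, and the targets of those leaving it are killed by $h^n$. Hence $h^aM_p\subset E_\infty^{0,-p}$ for $a=n(n+1)$, and $h^aM_p$ has length at most $C$.

The module $M_p/h^aM_p$ is a quotient of $L/h^aL$, where $L\subset K_p$ is the module of cycles. As $L$ is torsion free, the sum $\sum_{s\le t_0}\dim(L/h^aL)_s$ telescopes to $a\eta$ terms, each at most $Cd^{n-1}$. We conclude that
$$
\sum_{s\le t_0}\dim(M_p)_s\le C(1+\eta d^{n-1})\qquad(p\ge1).
$$
The Euler characteristic of $K$ in degrees $\le t_0$ is an $n$-fold difference of the Hilbert function of $R$. It equals $D'D^{n-1}A^n$, because $t_0-nD\ge d$ is large. Thus
$$
\sum_{s\le t_0}\dim(M_0)_s\le D'D^{n-1}A^n+C(1+\eta d^{n-1}).
$$
On the other hand $\sum_{s\le t}\dim(M_0)_s\ge\dim R_t-n\dim R_{t-D'}$.

Finally put $w(s)=\dim R_s-q_Z(s)$. Since $x$ is a unit on $Z$, we have $w(s)-w(s-1)\le\dim(M_0)_s$. Also $w(t_0)=\ell(Z)$ by Lemma \ref{growth}. Summing over $t<s\le t_0$ gives the assertion.
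\end{proof}

\section{Equations of small degree}\label{small}

By Lemma \ref{growth}(i), multiplication by $y_j/y_i$ nearly preserves the image of $R_d$ in $\cO_W$. This leads to a first bound, which has the correct leading term.

\begin{proposition}\label{first}
Given $\varepsilon>0$, for all sufficiently large $d,e$ and all $0\le t\le2nd$ one has
$$
\ell(W)+q_W(d+t)\le\delta+n\dim R_t+\varepsilon d^n.
$$
\end{proposition}

\begin{proof}
Let $U_i\subset R_d$ be the space of sections that agree on $W$ with an element of $y_iS_{e-1}$. By Lemma \ref{growth}(i), applied with $y_i$ in place of $y_0$, it has codimension at most $Cd^n/e$. Choose linear maps $\psi_{ij}:U_i\to R_d$ such that $\psi_{ij}(f)=(y_j/y_i)f$ on $W$.

Fix $x_0,\dots,x_n\in R_1$ without common zeros, and fix a large integer $b$. Put
$$
c=\lfloor d/(b+1)\rfloor,\qquad \eta=d-bc,\qquad D=d+(n+2)\eta.
$$
Then $c\le\eta\le2d/b$ and $D\le 2d$. Let $\cN$ be the set of monomials of degree $b$ in $x_0^c,\dots,x_n^c$. Its cardinality depends only on $b$ and $n$. So for large $e$ there is a nonzero $h\in R_\eta$ with
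$$
h\mu\in U_i\qquad\text{for all $\mu\in\cN$ and all $i$}.
$$
Let $\cJ$ be the ideal sheaf generated by $J=H^0(\cI_W(DA))$. It contains every element of $R$ of degree at most $D$ that vanishes on $W$. We claim that $h\cI_W\subset\cJ$.

By symmetry it is enough to check this on the chart $x_0=1$. All congruences below are modulo $\cJ$. Fix $\psi=\psi_{ij}$ and put $\rho=\psi(hx_0^{bc})$. If $\mu,\mu'\in\cN$ and $x_0^c\mu=x_l^c\mu'$, then $x_0^c\psi(h\mu)-x_l^c\psi(h\mu')$ has degree $d+c$ and vanishes on $W$. By induction,
$$
\psi(h\mu)\equiv\mu\rho\qquad(\mu\in\cN).
$$

The ring $R$ is generated over $k[x_0,\dots,x_n]$ in degrees at most $C\le\eta$. Every monomial of degree at least $(b+n+1)c$ is divisible by a member of $\cN$. Hence for each $f\in U_i$ we can write
$$
x_0^{(n+1)c}f=\sum_{\mu\in\cN}g_\mu\mu,\qquad g_\mu\in R_{\eta+(n+1)c}.
$$
The section $hx_0^{(n+1)c}\psi(f)-\sum g_\mu\psi(h\mu)$ has degree at most $D$ and vanishes on $W$. Therefore $h\psi(f)\equiv f\rho$, and so
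$$
h\bigl(f\psi(f')-f'\psi(f)\bigr)\equiv0\qquad(f,f'\in U_i).
$$
Modulo $H^0(\cI_W(dA))$, each minor \eqref{minors} restricts on $X$ to an expression $f\psi(f')-f'\psi(f)$. Also $\alpha(\ker\beta)\subset H^0(\cI_W(dA))$. This proves the claim.

Proposition \ref{bezout}, with $Z=W$ and $D'=D$, now gives the required inequality with error term $Cd^n/b$. It remains to take $b$ large.
\end{proof}

\section{Large intersections and rational maps}\label{maps}

In this section we consider a sequence of pairs $X,Y\subset\PP^N$, with $(X,A,m)$ fixed, such that
$$
d\to\infty,\qquad e\to\infty,\qquad \ell(W)\ge(1-o(1))\delta.
$$
Assertions are meant for all but finitely many terms of the sequence. Suppose that $W'\subset W$ has colength $o(d^n)$. Proposition \ref{first} and Lemma \ref{div}(i) give
\begin{equation}\label{few}
h^0(\cI_{W'}(dA+\Theta))\le C(\deg\Theta)^n+o(d^n),
\end{equation}
uniformly for effective divisors $\Theta$ of degree at most $2nd$.

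We shall apply \eqref{few} to chains of $b$ identities on $W'$, each with $\deg\Theta\le Cd/b$. Requiring all of them to hold on $X$ imposes at most $(Cb^{1-n}+o(1))d^n$ linear conditions. This is small for large $b$ because $n\ge2$.

\begin{lemma}\label{map}
There exist an effective divisor $F$, sections $a_0\ne0,a_1,\dots,a_m$ of $\cO_X(F)$ without a common divisor, and a subscheme $W'\subset W$ of colength $o(d^n)$, such that
$$
a_i=y_ia_0\ \text{ on }W',\qquad e\deg F\le Cd.
$$
\end{lemma}

\begin{proof}
Take $U_0$ and $\psi_i=\psi_{0i}$ as in the previous proof. Choose $x_0,x_1\in R_1$ without a common divisor and with $x_0$ a unit on $W$. Fix $0<\varepsilon<1$ and an integer $b$. Put $c=\lfloor(1-\varepsilon)d/b\rfloor$ and $\eta=d-bc$, and let $\mu_l=x_0^{c(b-l)}x_1^{cl}$ for $0\le l\le b$.

We look for $h\in R_\eta$ such that $h\mu_l\in U_0$ for all $l$, and
$$
x_1^c\psi_i(h\mu_l)=x_0^c\psi_i(h\mu_{l+1})\qquad(1\le i\le m,\ 0\le l<b).
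$$
The first requirement imposes $o(d^n)$ conditions. The displayed equations hold on $W$, so they impose at most $(Cb^{1-n}+o(1))d^n$ conditions. If $b$ is large in terms of $\varepsilon$, there is a solution $h\ne0$. For it we have $x_1^{bc}\psi_i(hx_0^{bc})=x_0^{bc}\psi_i(hx_1^{bc})$. Hence $\psi_i(hx_0^{bc})=x_0^{bc}h_i$ with $h_i\in R_\eta$, and $h_i=y_ih$ on $W$. Letting $\varepsilon$ tend to $0$ slowly along the sequence, we may assume that $\eta=o(d)$.

Let $\Gamma$ be the greatest common divisor of $h,h_1,\dots,h_m$, and let $a_0,\dots,a_m$ be the quotients by its equation. Put $F=\operatorname{div}a_0$. Let $W'$ be the residual scheme of $W$ with respect to $\Gamma$. Then $a_i=y_ia_0$ on $W'$. By Lemma \ref{div}(iii), $\ell(W)-\ell(W')=\ell(W\cap\Gamma)=o(d^n)$.

It remains to bound $\kappa=\deg F$, which is $o(d)$. We may assume that $e\kappa\ge d$. Fix a new $0<\varepsilon<1$ and put $j=\lceil\varepsilon d/\kappa\rceil$. Then $j\le e$ and $j\kappa=(\varepsilon+o(1))d$. For $f$ in the preimage of $Q_{e-j}$ in $R_d$, choose $f_i\in R_d$, linearly in $f$, with $f_i=y_i^jf$ on $W$. Then
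$$
a_0^jf_i-a_i^jf\in H^0(\cI_{W'}(dA+jF)).
$$
If these sections are zero for all $i$, then $f$ vanishes on $jF$, since the $a_i$ have no common divisor. Lemma \ref{div}(ii), Lemma \ref{growth}(i) and \eqref{few} therefore give
$$
C^{-1}\varepsilon\le C\varepsilon\frac{d}{e\kappa}+C\varepsilon^n+o(1).
$$
For a sufficiently small fixed $\varepsilon$ this implies $e\kappa\le Cd$.
\end{proof}

Let $\varphi=(a_0:\dots:a_m):X\dashrightarrow\PP^m$. We show next that the given embedding of $X$ differs from the composite $X\dashrightarrow Y\subset\PP^N$ in only a few coordinates.

\begin{proposition}\label{lowrank}
There is a nonzero rational section $s$ of $\cO_X(dA-eF)$ with the following property. If $\gamma(v)$ denotes the rational section $s\cdot\beta(v)(a_0,\dots,a_m)$ of $\cO_X(dA)$, then
$$
r:=\operatorname{rank}(\alpha-\gamma)=o(d^n).
$$
\end{proposition}

\begin{proof}
Fix a small $\varepsilon>0$ and then a large integer $b$. Put $c=\lfloor(1-\varepsilon)e/b\rfloor$ and $j=e-bc$. For $G\in P_j$ choose sections $f_{il}\in R_d$, linearly in $G$, with
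$$
f_{il}=G(y)y_i^{cl}\ \text{ on }W\qquad(1\le i\le m,\ 0\le l\le b).
$$
We take $f_{i0}=f$ independent of $i$. Call $G$ \emph{good} if $a_0^cf_{i,l+1}=a_i^cf_{il}$ for all $i$ and all $l<b$. These equations hold on $W'$, and $\deg(cF)\le Cd/b$. So the good polynomials have codimension at most $(Cb^{1-n}+o(1))d^n$ in $P_j$.

By Lemma \ref{growth}(ii), for large $b$ the good polynomials generate an ideal of colength at most $\delta/3$ in $\cO_W$, and hence in $\cO_{W'}$. The annihilator of $a_0^j$ in $\cO_{W'}$ has dimension $\ell(W'\cap jF)$. By Lemma \ref{div}(iii) this is at most $C\varepsilon d^n\le\delta/3$. Since $\ell(W')>2\delta/3$, there is a good $G$ with $a_0^jG(y)\ne0$ on $W'$. Regarding $G$ as a form of degree $j$, we see that $G(a)\in H^0(jF)$ is nonzero.

For this $G$ we have $a_0^{bc}f_{ib}=a_i^{bc}f$ for all $i$. Hence $f=ga_0^{bc}$ with $g\in H^0(dA-bcF)$. On $W'$ we find, for every $v\in V$,
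$$
g\,\beta(v)(a)=g\,a_0^e\,\beta(v)(y)=a_0^jG(y)\,\alpha(v)=G(a)\,\alpha(v).
$$
Thus $v\mapsto G(a)\alpha(v)-g\beta(v)(a)$ takes values in $H^0(\cI_{W'}(dA+jF))$. With $s=g/G(a)$, the estimate \eqref{few} gives $r\le(C\varepsilon^n+o(1))d^n$. Now let $\varepsilon$ tend to $0$ slowly. Finally $s\ne0$, because $\alpha$ has rank $\dim R_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}(i)]
If no $\varepsilon$ worked, there would be a sequence of counterexamples of the kind considered in this section. The space $\alpha(\ker(\alpha-\gamma))$ has codimension $o(d^n)$ in $R_d$, so it contains $fR_1$ for some nonzero $f\in R_{d-1}$. Hence every ratio of elements of $R_1$ is a ratio of forms of degree $e$ in the $a_i$. Thus $\varphi$ is birational onto its image.

Let $G$ be one of a fixed finite set of equations of $Y_0$. Then $G(a)$ vanishes on $W'$. If $G(a)$ were nonzero, its divisor would have degree $o(d)$, contradicting Lemma \ref{div}(iii). So $\varphi$ maps $X$ into $Y_0$.
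\end{proof}

\section{The linear section and the excess}\label{excess}

We keep the notation of Section \ref{maps}, and assume from now on that $\ell(W)\ge\delta$. Let $\Delta$ be the divisor of poles of $s$, let $\sigma\in H^0(\Delta)$ be its equation, and put $\tau=\deg\Delta$. The section $s'=\sigma s$ is regular and has no divisor in common with $\sigma$. Consider the $r$-dimensional space
$$
T=\{\sigma\alpha(v)-s'\beta(v)(a):v\in V\}\subset H^0(dA+\Delta).
$$
Every quadric through $Y$ vanishes when the sections $s'\beta(v)(a)$ are substituted for the linear forms $v$. Therefore
\begin{equation}\label{contain}
\sigma^2\cI_W\subset T\cO_X.
\end{equation}
In particular $r\ge1$. Let $\ft\subset\cO_W$ be the ideal generated by $T$. The next two lemmas bound the poles of $s$, and the part of $W$ on which $T$ does not vanish, linearly in $r$.

\begin{lemma}\label{poles}
$\tau d^{n-1}\le Cr$.
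\end{lemma}

\begin{proof}
Let $\fa$ and $\fa'$ be the ideals in $S$ of the forms $G$ for which $G(a)$ vanishes on $\Delta$ and on $2\Delta$ respectively. Then $\fa^2\subset\fa'$. A general linear form is a nonzerodivisor modulo both ideals, because the $a_i$ have no common divisor. Dehomogenizing with respect to it and applying Lemma \ref{mac}(ii), we get $\dim(S/\fa')_e\le2^m\dim(S/\fa)_e$.

On $V_0=\ker(\alpha-\gamma)$ we have $\sigma\alpha(v)=s'\beta(v)(a)$. So $\beta(V_0)\subset\fa$ and $\dim(S/\fa)_e\le r$. If $v\in V_0$ and $\beta(v)\in\fa'$, then $\alpha(v)$ vanishes on $\Delta$. Hence $H^0(dA-\Delta)$ has codimension at most $(2^m+1)r$ in $R_d$. Since $r=o(d^n)$, Lemma \ref{div}(ii) gives the result.
\end{proof}

\begin{lemma}\label{linear}
$\dim\sigma^2\ft\le Cr$.
\end{lemma}

\begin{proof}
Trivialize $\cO_W(F)$ and $\cO_W(\Delta)$. The image of $T$ in $\cO_W$ is the image of
$$
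\theta:S_e\to\cO_W,\qquad \theta(G')=\sigma G'(y)-s'G'(a).
$$
Put $u_i=\theta(y_0^{e-1}y_i)$ for $0\le i\le m$.

Let $G\in S_{e-1}$, and work in any quotient of $\cO_W$ in which $\theta(y_iG)=0$ for all $i$. There $\sigma G(y)y_i=s'G(a)a_i$ for all $i$, and so $\sigma G(y)(a_i-y_ia_0)=0$. It follows that in this quotient
\begin{equation}\label{key}
\sigma G(y)\,\theta(G')=\sigma G(y)\,G'(y)\,u_0\qquad(G'\in S_e).
\end{equation}
Taking $G=y_0^{e-1}$ shows that $\sigma\ft\subset(u_0,\dots,u_m)$.

Now let $E\subset S_{e-1}$ be the space of $G$ with $\theta(y_iG)=0$ in $\cO_W$ for all $i$. It has codimension at most $(m+1)r$. By Lemma \ref{growth}(ii) it generates an ideal $\fb\subset\cO_W$ of colength at most $Cr$. By Lemma \ref{mac}(ii), $\fb^2$ also has colength at most $Cr$.

For $G,G_1\in E$, equation \eqref{key} with $G'=y_0G_1$ gives $\sigma G(y)G_1(y)u_0=0$. Multiplying \eqref{key} by $G_1(y)$, we deduce that $\sigma\fb^2\ft=0$. Thus $\sigma^2\ft$ lies in the ideal $(\sigma u_0,\dots,\sigma u_m)$, which has $m+1$ generators and is killed by $\fb^2$. The lemma follows.
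\end{proof}

\begin{proposition}\label{section}
One has $\Delta=0$ and $r=n$. The space $T\subset R_d$ defines a complete intersection $Z\subset W$ of length $\delta$, and $\dim\ft\le C$. The map $\varphi$ is a morphism, and $s$ vanishes nowhere.
\end{proposition}

\begin{proof}
Let $Z\subset W$ be defined by $\sigma^2\ft$. By Lemma \ref{linear}, $\ell(Z)\ge\delta-Cr$. Choose $0\ne\sigma'\in H^0(\tau A-\Delta)$ and put
$$
D=d+3\tau,\qquad J=\sigma^2\sigma'^3T\subset H^0(\cI_Z(DA)),\qquad h=(\sigma\sigma')^4\in R_{4\tau}.
$$
By \eqref{contain}, Proposition \ref{bezout} applies. By Lemma \ref{poles} we have $D\le2d$ and $D^nA^n\le\delta+Cr$, and the error term of that proposition is at most $Cr$.

We use the proposition twice. Taking $D'=D$ gives
\begin{equation}\label{upper}
q_Z(D+t)\le Cr+n\dim R_t\qquad(0\le t\le d).
\end{equation}
Next let $D'$ be the least integer with $q_Z(D')>0$, and take $t=-1$. This gives $\delta\le D'D^{n-1}A^n+Cr$, and hence
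\begin{equation}\label{initial}
D-D'\le Cr/d^{n-1}.
\end{equation}

The function $q_Z$ is convex. Indeed, for general $x_0,x_1\in R_1$ the kernel of
$$
(x_0,x_1):H^0(\cI_Z(tA))^{\oplus2}\to H^0(\cI_Z((t+1)A))
$$
is $H^0(\cI_Z((t-1)A))$. Since $q_Z(D'-1)=0$ and $q_Z(D)\ge r$, we obtain $q_Z(D+t)\ge tr/(D-D'+1)$ for $t\ge0$. Take $t=\lceil r^{1/n}\rceil$ and compare with \eqref{upper} and \eqref{initial}. The result is
$$
r^{1/n}\le C+Cr/d^{n-1}=C+Cr^{1/n}(r/d^n)^{(n-1)/n}.
$$
As $r=o(d^n)$, it follows that $r\le C$.

Lemma \ref{poles} now forces $\Delta=0$, and we take $\sigma=1$. By \eqref{contain}, $Z$ is the zero scheme of $T$ on $X$. Moreover $\dim\ft\le C$ and $\ell(Z)\ge\delta-C$.

General $f_1,\dots,f_n\in T$ define a finite scheme $Z_1\supset Z$ of length $\delta$. Let $f\in T$. The ideal $f\cO_{Z_1}$ has length at most $C$, so its annihilator defines a subscheme of $X$ of length at most $C$. There are therefore nonzero $g_1,g_2\in R_c$, with $c\le C$ and without a common divisor, such that $g_1f$ and $g_2f$ vanish on $Z_1$.

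For large $d$ we have $H^i(X,(c-pd)A)=0$ whenever $i<n$ and $p\ge1$. So the Koszul complex gives an isomorphism $R_c^{\oplus n}\cong H^0(\cI_{Z_1}((d+c)A))$. Write $g_if=\sum_jg_{ij}f_j$. In the same way, the $f_j$ have no nonzero relation with coefficients in $R_{2c}$, whence $g_2g_{1j}=g_1g_{2j}$. It follows that each $g_{1j}$ is a constant multiple of $g_1$, and so $f$ is a linear combination of the $f_j$. Thus $r=n$ and $Z=Z_1$.

Finally, $\gamma(V)\subset R_d$ has codimension at most $n$. A common zero of the $a_i$ would be a singular point of every member of $\gamma(V)$, which imposes $n+1$ conditions. So $\varphi$ is a morphism. By Lemma \ref{div}(ii), $s$ cannot vanish on a divisor.
\end{proof}

The constant $n(n+1)$ comes from the following statement about finite algebras.

\begin{lemma}\label{algebra}
Let $B$ be a finite $k$-algebra generated by $n$ elements. Let $\pi,\pi':P\to B$ be homomorphisms of $k$-algebras with $\pi$ surjective, and let $\lambda\in B$. If $T$ is the image of $\theta=\pi-\lambda\pi'$, then $\dim TB\le(n+1)\dim T$.
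\end{lemma}

\begin{proof}
Choose $g_1,\dots,g_n\in P$ such that the $\pi(g_i)$ generate $B$. Put $z_i=\pi(g_i)-\pi'(g_i)$ and $\fd=(z_1,\dots,z_n)$. For $f\in P$ we have
$$
\theta(g_if)=\pi'(g_i)\theta(f)+z_i\pi(f)=\pi(g_i)\theta(f)+\lambda z_i\pi'(f).
$$
The first expression shows that $z_iB\subset T+\pi'(g_i)T$. The second shows that $T+\fd$ is stable under each $\pi(g_i)$, so it is an ideal. Hence
$$
TB\subset T+\fd\subset T+\pi'(g_1)T+\dots+\pi'(g_n)T,
$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem \ref{main} and of Theorem \ref{rigid}(ii)]
If one of these statements failed, there would be a sequence of counterexamples with $d,e\to\infty$ and $\ell(W)\ge\delta$. So it suffices to prove them for all but finitely many terms of such a sequence.

Since $\alpha=\gamma$ on $Z$, Theorem \ref{rigid}(ii) follows from Proposition \ref{section} and the proof of part (i).

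For Theorem \ref{main}, change coordinates on $\PP^m$ so that both $y_0$ and $a_0$ are units on $W$. Put $y_i'=a_i/a_0$ and $\lambda=sa_0^e$ in $\cO_W$, and define
$$
\theta:P\to\cO_W,\qquad \theta(G)=G(y)-\lambda G(y').
$$
Then $\theta(P_e)$ has dimension at most $n$ and generates $\ft$. Also $\ell(W)=\delta+\dim\ft$.

We claim that $\theta(P)=\theta(P_e)$. The ideal $\ft$ contains $1-\lambda$ and all $y_i-y_i'$. So it contains $\theta(G)$ and $G(y)-G(y')$ for every $G\in P$. Let $\fc\subset P$ be the ideal of those $G$ for which both $G(y)$ and $G(y')$ kill $\ft$. Its codimension is at most $2(\dim\ft)^2\le C$. The identity
$$
\theta(GG')=G(y)\theta(G')+\lambda G'(y')\bigl(G(y)-G(y')\bigr)
$$
shows that $\theta(\fc^2)=0$. By Lemma \ref{mac}(ii), $\fc^2$ has codimension at most $C\le e$. Hence $P=P_e+\fc^2$, which proves the claim.

As $W$ is a finite subscheme of a smooth $n$-fold, the algebra $\cO_W$ is generated by $n$ elements. Lemma \ref{algebra} gives $\dim\ft\le n(n+1)$, which is the first bound.

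For the second, let $p$ be a point of $W$ outside $Z$. The functional $G\mapsto\theta(G)(p)$ is a nonzero combination of the evaluations at $y(p)$ and $y'(p)$. Evaluations at distinct points are linearly independent on $P$. So the functional has a well-defined support, which has at most two points and contains $y(p)$. All these functionals span a space of dimension at most $n$. Choosing a basis among them, we see that the union of their supports has at most $2n$ points. Since $p\mapsto y(p)$ is injective, $W$ has at most $2n$ points outside $Z$.
\end{proof}

\section{Further results}\label{further}

We first complete the proof of Theorem \ref{main} by showing that its bounds are attained.

\begin{proposition}
Let $X\subset\PP^N$ be embedded by $|dA|$, with $d$ large and $N+1=\dim R_d$. There is a projective translate of $X$ which meets $X$ in exactly $\delta+2n$ distinct points. There is another which meets $X$ in a finite scheme of length $\delta+n(n+1)$.
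\end{proposition}

\begin{proof}
We represent points by vectors in $R_d^*$. Both translates have the form $Y=g^{-1}(X)$ with
$$
g(v)=v+f_1(v)w_1+\dots+f_n(v)w_n.
$$
Here $f_1,\dots,f_n\in R_d$ define a finite scheme $Z\subset X$, and the $w_i$ are independent vectors in the span of a set $\Sigma\subset X$ of at most $2n$ points. Clearly $Z\subset X\cap Y$.

Let $x\in X\cap Y$ be a point outside $Z$. Then $g(x)-x$ is a nonzero vector in the span of $\Sigma$. Any $2n+2$ distinct points of $X$ are independent, so $x\in\Sigma$. Thus $X\cap Y$ is finite.

For the first translate, take $2n$ distinct points $p_i,q_i\in X$ and put $w_i=q_i-p_i$. Choose the $f_i$ general subject to $f_i(p_i)=1$, $f_i(q_i)=-1$, and $f_i(p_j)=f_i(q_j)=0$ for $j\ne i$. By Bertini's theorem $Z$ consists of $\delta$ distinct points. The map $g$ is an involution exchanging $p_i$ and $q_i$. So $X\cap Y$ has $\delta+2n$ points.

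For the second, take $n$ distinct points $p_i\in X$ and put $w_i=p_i$. Choose the $f_i$ general among the sections that are singular at all of these points. Then $g$ is unipotent. Let $Z'$ agree with $Z$ away from the $p_i$, and let it be defined at $p_i$ by the ideal
$$
(f_j:j\ne i)+f_i\fm_i^2,
$$
where $\fm_i$ is the maximal ideal of $\cO_{X,p_i}$. The $f_j$ form a regular sequence in $\fm_i^2$, so $\cI_Z/\cI_{Z'}\cong\cO_{X,p_i}/\fm_i^2$ at $p_i$. Hence $\ell(Z')=\delta+n(n+1)$.

Trivialize $\cO_X(dA)$ near $p_i$, compatibly with the vector $p_i$, and put $\lambda=1+f_i$. On $Z'$, the linear form $G\in R_d$ pulls back under $g$ to
$$
G+f_iG(p_i)=\lambda\pi'(G),\qquad\text{where }\ \pi'(G)=G(p_i)+\lambda^{-1}\bigl(G-G(p_i)\bigr).
$$
Since $f_i\fm_i^2=0$ on $Z'$, the formula for $\pi'$ defines a ring homomorphism $\cO_{X,p_i}\to\cO_{Z',p_i}$. So $g$ maps $Z'$ into $X$, that is, $Z'\subset X\cap Y$. Equality follows from the upper bound.
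\end{proof}

For Veronese varieties there is also a weaker bound with no asymptotic hypothesis on $d$. It combines the restriction argument of \cite{EHP,EGHP} with a vector bundle constructed by Eisenbud and Schreyer \cite{ES}.

\begin{proposition}\label{syz}
Let $X\subset\PP^N$ be a $d$-uple embedding of $\PP^n$. Suppose that $Y\subset\PP^N$ satisfies $N_{2,n}$, that is, the first $n$ terms of the minimal resolution of $\cI_Y$ are sums of copies of $\cO(-2),\dots,\cO(-n-1)$ respectively. If $W=X\cap Y$ is finite, then $\ell(W)\le(n+1)d^n$.
\end{proposition}

\begin{proof}
Let $p:(\PP^1)^n\to\PP^n$ be the symmetrization map, and put
$$
\mathcal U=p_*\cO(d-1,2d-1,\dots,nd-1).
$$
This is a vector bundle of rank $n!$. By the K\"unneth formula, $\mathcal U(-id)$ has no cohomology for $1\le i\le n$, and $h^0(\mathcal U(d))=(n+1)!\,d^n$.

Restrict the resolution of $\cI_Y$ to $X$ and tensor it with $\mathcal U(d)$. The resulting complex maps onto $\cI_W\otimes\mathcal U(d)$ and is exact off a finite set. Its $i$-th term has no $H^i$. Hence $H^1(\cI_W\otimes\mathcal U(d))=0$, and $n!\,\ell(W)\le(n+1)!\,d^n$.
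\end{proof}

For $N\ge2n+1$, equality holds when $Y$ is defined by the $2\times2$ minors of a general $2\times(n+1)$ matrix of linear forms. In characteristic $0$ an $e$-uple Veronese variety satisfies $N_{2,e}$ by Green's theorem \cite{Gr}. So the proposition applies to any two $d$-uple Veronese $n$-folds spanning $\PP^N$ as soon as $d\ge n$.

\begin{remark}\label{quadratic}
Corollary \ref{ver} fails for $d=2$. In characteristic $0$, consider the two quadratic Veronese $n$-folds parametrized by
$$
(u_iu_j:\ au_i:\ a^2)\qquad\text{and}\qquad(u_iu_j:\ 2bu_i+u_i^2:\ b^2),
$$
where $1\le i\le j\le n$. At a common point we may scale the parameters so that the two vectors $u$ agree. The remaining equations are $a^2=b^2$ and $u_i(a-2b-u_i)=0$. They give $2(2^n-1)$ points with $u\ne0$ and one point with $u=0$. The total $2^{n+1}-1$ exceeds $2^n+n(n+1)$ for $n\ge5$. We do not know whether Corollary \ref{ver} holds for all $d\ge3$.
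\end{remark}

\begin{remark}
The hypothesis $n\ge2$ in Theorem \ref{main} is also needed. Let $Y\subset\PP^N$ be the $e$-uple Veronese surface, with $e\ge3$ and $N=e(e+3)/2$. Through $N+3$ general points of $Y$ there passes a rational normal curve $X$ of degree $N$. It is not contained in $Y$, because the points lie on no plane curve of degree at most $e$. So $X\cap Y$ is finite and has more than $\deg X+2$ points.
\end{remark}

\end{document}
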